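\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ze{\zeta}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}

\title[Spectra from a two-term relation]{The spectrum of a hypergeometric operator \\ from a two-term relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ismail and Koelink on the essential self-adjointness and the spectrum of a second order differential operator in the $L^2$-space of the Jacobi weight. The proof rests on the two-term action of the operator on complex powers, and it needs no orthogonal polynomials, hypergeometric functions or Green kernels. The Wilson weight is obtained as a by-product. The corresponding theorem for a bounded $q$-difference operator follows from the same lemma.
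\end{abstract}

\maketitle

\section{Introduction}

Weyl's 1910 paper \cite{Weyl} contains the spectral decomposition of the hypergeometric differential operator on a half-line. It is now known as the Jacobi function transform, see \cite{Koor-JF}, \cite{Nere} for its history and for further proofs. The usual route is to solve the differential equation, to build the Green kernel using the connection formulas, and to calculate its jump across the real axis. A recent construction of the Green kernels is in \cite{DereK}. Ismail and Koelink \cite[Thm.~3.1]{IsmaK} found another route for a form $T^\ga$ of this operator which acts on polynomials. They calculate the tridiagonal matrix of $T^\ga$ in the basis of Jacobi polynomials and recognise the recurrence relation of the Wilson polynomials. Their theorem then comes from the determinacy of the corresponding moment problem and from Wilson's orthogonality relations \cite{Wils}, including the discrete masses.

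In this paper we prove their theorem, for all values of the parameters, without any of these tools. After an affine normalisation the operator satisfies
\[
(H+z^2)\,e_z \,=\, (z+b)(z+c)\,e_{z+1}, \qquad \Re z>0,
\]
where $e_z$ is a complex power of $1-x$. In Section \ref{sec:general} we record what such a relation implies in general. In Section \ref{sec:Jacobi} this gives the self-adjointness, the simplicity of the spectrum and the eigenvalues at once. The functional equation of the gamma function then turns $e_z$ into a periodic function of $z$, which has to be constant, and the rest of the theorem follows from a single estimate. Apart from the basic theory of self-adjoint operators, we use the theorems of Weierstrass and Liouville and Stirling's formula. The result is Theorem \ref{thm:Jacobi}. Section \ref{sec:q} is not needed for it, and treats the $q$-analogue \cite[Thm.~4.1]{IsmaK}.

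Several ingredients are known. The two-term action on monomials is noted by Genest, Ismail, Vinet and Zhedanov \cite[\S 2]{GIVZ}. For powers of $\cosh$ it is an identity of Bernstein--Sato type, see e.g.\ \cite{Zhan}. The quotient of gamma functions in Section \ref{ssec:periodic} is the Jacobi function transform of a power, see Koornwinder \cite{Koor-LNM} and Neretin \cite[Lemma~4.1]{Nere}, and a quotient of this kind expresses Berezin's transform \cite{Bere} as a function of the Laplacian. The periodicity argument is the one in Wielandt's characterisation of the gamma function \cite{Remm}. In \cite{Koor-LNM}, \cite{Nere} the quotient is calculated with the transform already at hand. Here we obtain it from the abstract spectral theorem and deduce the spectrum from it. We have not found this argument in the literature.

\section{General framework}\label{sec:general}

We write $\N=\{0,1,2,\dots\}$, and we call a family of vectors total if its span is dense. Let $H$ be a closed symmetric operator in a Hilbert space. Let $f_0,f_1,\dots$ be linearly independent vectors in its domain such that $(f_n)_{n\geq 1}$ is total and
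\begin{equation}\label{eq:twoterm}
Hf_n \,=\, \la_n f_n + \kappa_n f_{n+1}, \qquad \la_n,\kappa_n\in\C,\quad n\in\N.
\end{equation}
If $\kappa_N=0$, then $H$ acts on the span of $f_0,\dots,f_N$ by a triangular matrix with $\la_0$ on the diagonal. If no $\kappa_n$ vanishes, then
\[
\kappa_0\cdots\kappa_{n-1}\, f_n \,=\, (H-\la_0)\cdots(H-\la_{n-1})f_0, \qquad n\geq1,
\]
so these $f_n$ lie in the range of $H-\la_0$ and in the span of the $H^kf_0$. This proves the following alternative.

\begin{lem}\label{lem:alt}
{\rm (i)} If some $\kappa_n$ vanishes, then $\la_0$ is an eigenvalue of $H$.

{\rm (ii)} Otherwise $H-\la_0$ has dense range and $f_0$ is a cyclic vector for $H$.
\end{lem}

We also need two standard facts about a finite Borel measure $\rho$ on a compact interval $J$. If $\rho(I)\leq C|I|$ for all closed subintervals $I$ of length $|I|>0$, then $\rho$ is absolutely continuous. If $\rho(I)\leq C|I|^2$ for all such $I$, then $\rho=0$, since cutting $J$ into $N$ equal pieces gives $\rho(J)\leq C|J|^2/N$.

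\section{The Jacobi case}\label{sec:Jacobi}

Let $\al,\be>-1$, and let $\de\in\C$ be such that $\ga=-(\al+\de+1)(\be-\de+1)$ is real. We consider
\begin{equation}\label{eq:T}
T^\ga = (1-x)\Bigl( (1-x^2)\frac{d^2}{dx^2} + \bigl(\be-\al-1-(\al+\be+3)x\bigr)\frac{d}{dx} + \ga\Bigr)
\end{equation}
in $L^2([-1,1],(1-x)^\al(1+x)^\be\,dx)$, with the space $\cP$ of polynomials as its domain. Put
\[
a=\tfrac12(1+\al),\qquad b=\tfrac12(1+\al)+\de,\qquad c=\tfrac12(1-\al)+\be-\de .
\]
Then $b+c=\be+1>0$ and $\ga=-(a+b)(a+c)$, so $bc$ is real. Hence $b$ and $c$ are either real and at least one is positive, or complex conjugates with positive real part. Let
\[
G(z)=\Ga(z+b)\,\Ga(z+c), \qquad Z=\{-b-k,\,-c-k \,:\, k\in\N\}\cap\{\Re z>0\}.
\]
The set $Z$ is finite and real. The poles of $G$ in $\Re z\geq0$ are the points of $Z$ and possibly a simple pole at $0$.

\subsection{The action on powers}\label{ssec:powers}

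Put $y=\frac12(1-x)$. Up to a constant factor in the inner product the Hilbert space is $\cH=L^2([0,1],y^\al(1-y)^\be\,dy)$, and
\begin{equation}\label{eq:Ty}
\begin{split}
\tfrac12T^\ga &= y^2(1-y)\frac{d^2}{dy^2}+y\bigl(\al+2-(\al+\be+3)y\bigr)\frac{d}{dy}+\ga y\\
&= y^{-\al}(1-y)^{-\be}\,\frac{d}{dy}\,y^{\al+2}(1-y)^{\be+1}\frac{d}{dy}+\ga y .
\end{split}
\end{equation}
The second line shows that $T^\ga$ is symmetric on $\cP$. Let $H$ be the closure of $-\frac12T^\ga-a^2$.

For $\Re z>0$ define $e_z(y)=y^{z-a}$. This is a holomorphic function of $z$ with values in $\cH$, and
\begin{equation}\label{eq:norm}
\|e_z\|^2=\int_0^1 y^{2\Re z-1}(1-y)^\be\,dy \,\sim\, \frac1{2\Re z}, \qquad \Re z\downarrow0 .
\end{equation}
For each $z$ the family $(e_{z+n})_{n\in\N}$ is total. Indeed, if $f$ is orthogonal to it, then the integrable function $\bar f e_z\, y^\al(1-y)^\be$ has all moments zero, so $f=0$.

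The first line of \eqref{eq:Ty} sends $y^t$ to $t(t+2a)y^t-(t+a+b)(t+a+c)y^{t+1}$. With $t=z-a$ this reads
\begin{equation}\label{eq:main}
(H+z^2)\,e_z=(z+b)(z+c)\,e_{z+1}, \qquad \Re z>0,
\end{equation}
provided that we check that $H$ acts on $e_z$ by this formula. For $\Re z>a+2$ the function $e_z$ is a limit of polynomials in $C^2[0,1]$, and the coefficients of $T^\ga$ are bounded. So for these $z$ the pair
\[
\bigl(e_z,\ -z^2e_z+(z+b)(z+c)e_{z+1}\bigr)
\]
lies in the graph of $H$. The graph is a closed subspace of $\cH\oplus\cH$ and the pair is holomorphic in $z$. By the identity theorem it lies in the graph for all $\Re z>0$, which proves \eqref{eq:main}.

\subsection{Self-adjointness and eigenvalues}\label{ssec:sa}

By \eqref{eq:main}, Lemma \ref{lem:alt} applies to $f_n=e_{z+n}$ with $\la_0=-z^2$, and case (i) occurs precisely for $z\in Z$. Taking $z=e^{\pm i\pi/4}$ shows that $H\pm i$ have dense range, so $H$ is self-adjoint. Any $z\notin Z$ gives a cyclic vector, so the spectrum is simple. The points of
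\[
\Sigma=\{-z^2 \,:\, z\in Z\}
\]
are eigenvalues.

Next take $z=\ep+is$ with $s\geq0$ and let $\ep\downarrow0$. The right hand side of \eqref{eq:main} stays bounded, whereas $\|e_z\|\to\infty$ and $-z^2\to s^2$. Hence the spectrum contains $[0,\infty)$.

Let $E$ be the spectral measure of $H$. It remains to show that $E$ is absolutely continuous on $[0,\infty)$ and vanishes on $(-\infty,0)\setminus\Sigma$.

\subsection{A periodic function}\label{ssec:periodic}

The function
\[
\De(z,\la)=\frac1{\Ga(z+\sqrt{-\la})\,\Ga(z-\sqrt{-\la})}
\]
is even in $\sqrt{-\la}$, so it is entire in $(z,\la)$. It satisfies
\begin{equation}\label{eq:Delta}
\De(z,\la)=(\la+z^2)\,\De(z+1,\la).
\end{equation}
Fix $K=[-R,R]$. The operator $H$ is bounded on the range of $E(K)$, so
\begin{equation}\label{eq:psi}
\psi(z)=G(z)\,\De(z,H)\,E(K)\,e_z
\end{equation}
is holomorphic for $\Re z>0$, $z\notin Z$. By \eqref{eq:main} and \eqref{eq:Delta},
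\[
\psi(z+1)=G(z)\,\De(z+1,H)\,(H+z^2)\,E(K)\,e_z=\psi(z).
\]
Therefore $\psi$ extends to an entire function of period $1$.

Take $v>\max(|b|,|c|,\sqrt R)$. Stirling's formula gives $\Ga(z+p)/\Ga(z)\sim z^p$ as $z\to\infty$ in $\Re z\geq v$, uniformly for bounded $p$. So $G(z)\De(z,\la)\sim z^{b+c}$ there, uniformly for $\la\in K$. Since also $\|e_z\|\leq\|e_v\|$, the function $\psi$ has polynomial growth in the strip $v\leq\Re z\leq v+1$, and by periodicity in the whole plane. By Liouville's theorem it is a polynomial. Being periodic, it is a constant vector $\psi$.

Put $\rho(S)=\|E(S)\psi\|^2$ for Borel sets $S\subset K$. Then $\rho(S)=0$ implies $E(S)=0$. Indeed, $G(v+n)\De(v+n,\la)$ has no zeros $\la\in K$ for $n\in\N$, so $E(S)\psi=0$ forces $E(S)e_{v+n}=0$, and the $e_{v+n}$ are total. So it suffices to study $\rho$.

We can now choose $z$ in \eqref{eq:psi} as we please. By \eqref{eq:Delta} and \eqref{eq:norm}, for every interval $I\subset K$,
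\begin{equation}\label{eq:estimate}
\rho(I)\,\leq\, C\,\frac{|G(z)|^2}{\Re z}\,\sup_{\la\in I}|\la+z^2|^2, \qquad \Re z>0,\ z\notin Z,
\end{equation}
where $C$ is independent of $I$ and of $z$, as long as $z$ stays in a bounded set. We make three choices. In the first two $J\subset K$ is a compact interval, and the bounds are uniform for $I\subset J$.

\begin{enumerate}
\item Let $J\subset(0,\infty)$ and $I=[s^2,s^2+\ep]$ with $s>0$. Take $z=\ep+is$. Then $z$ stays away from the poles of $G$, and $\la+z^2=O(\ep)$ on $I$. So $\rho(I)=O(\ep)$, and $\rho$ is absolutely continuous on $J$.

\item Let $J\subset(-\infty,0)\setminus\Sigma$ and $I=[-t^2,-t^2+\ep]$ with $t>0$. Take $z=t$, which stays away from $Z$ and from $0$. So $\rho(I)=O(\ep^2)$, and $\rho(J)=0$.

\item Let $I=\{0\}$ and take $z=\ep\downarrow0$. Since $G(\ep)=O(\ep^{-1})$, we get $\rho(\{0\})=O(\ep^{-2}\cdot\ep^{-1}\cdot\ep^4)$. So $\rho(\{0\})=0$.
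\end{enumerate}

As $R$ is arbitrary, the spectrum of $H$ is $\Sigma\cup[0,\infty)$, and it is purely absolutely continuous on $[0,\infty)$. The closure of $T^\ga$ equals $-\frac12(\al+1)^2-2H$, and $b$, $c$ cannot both be negative. This proves the theorem of Ismail and Koelink.

\begin{thm}\label{thm:Jacobi}
Let $\al,\be>-1$ and $\ga=-(\al+\de+1)(\be-\de+1)\in\R$. The operator $(T^\ga,\cP)$ of \eqref{eq:T} is essentially self-adjoint in $L^2([-1,1],(1-x)^\al(1+x)^\be\,dx)$. Its closure has simple spectrum. The spectrum consists of the half-line $(-\infty,-\frac12(\al+1)^2]$, on which it is purely absolutely continuous, and of the eigenvalues
\begin{gather*}
\bigl\{-\tfrac12(\al+1)^2+2(b+k)^2 \,:\, k\in\N,\ b+k<0\bigr\}\\
\cup\ \bigl\{-\tfrac12(\al+1)^2+2(c+l)^2 \,:\, l\in\N,\ c+l<0\bigr\},
\end{gather*}
where $b=\frac12(1+\al)+\de$ and $c=\frac12(1-\al)+\be-\de$. At most one of these two sets is non-empty, and both are empty if $\de\notin\R$.
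\end{thm}

\begin{remark}
The half-line is written without its endpoint in \cite{IsmaK}. The endpoint belongs to the spectrum, and by (3) it is not an eigenvalue. For $a\in Z$ the tridiagonal matrix in \cite{IsmaK} splits into two blocks, whereas the proof above needs no change. In particular, $\de=1+\be$ gives the case $\ga=0$ of \cite[Prop.~3.3]{IsmaK}.
\end{remark}

\begin{remark}
Theorem \ref{thm:Jacobi} does not require the spectral density, but \eqref{eq:psi} gives it as well. Write $d\rho=w(s)\,ds$ for $\la=s^2>0$. Let $J=[s_1^2,s_2^2]\subset K$ and $z=\ep+it$ with $0<s_1<t<s_2$. By \eqref{eq:main}, $E(\R\setminus J)e_z$ stays bounded as $\ep\downarrow0$. So \eqref{eq:norm} and \eqref{eq:psi} give
\[
1=\lim_{\ep\downarrow0}2\ep\|E(J)e_z\|^2
=\lim_{\ep\downarrow0}\int_{s_1}^{s_2}\frac{2\ep\, w(s)}{\ep^2+(t-s)^2}
\left|\frac{\Ga(z+1-is)\Ga(z+is)}{G(z)}\right|^2 ds .
\]
This is a Poisson integral, and at each Lebesgue point $t$ of $w$ the limit equals $2\pi w(t)|\Ga(2it)/G(it)|^2$. Hence, for $a\notin Z$, the continuous part of the spectral measure of the constant function $e_a=1$ is
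\[
\frac1{2\pi}\left|\frac{\Ga(a+is)^2\,\Ga(b+is)\,\Ga(c+is)}{\Ga(a+b)\,\Ga(a+c)\,\Ga(2is)}\right|^2ds, \qquad s>0 .
\]
This is the Wilson weight with parameters $(a,b,c,a)$, which is the input of the proof in \cite{IsmaK}.
\end{remark}

\section{The little $q$-Jacobi case}\label{sec:q}

In this section $a,b,c$ have the meaning they have in \cite[\S4.1]{IsmaK}. Let $0<q<1$, $0<a<q^{-1}$ and $b<q^{-1}$, and let $c\in\C\setminus\{0\}$ be such that $\ga=1+abq^2-acq-bq/c$ is real. With $(u;q)_k=\prod_{j=0}^{k-1}(1-uq^j)$, let $\nu$ be the measure with mass $(aq)^k(bq;q)_k/(q;q)_k$ at $q^k$, $k\in\N$. On $L^2(\nu)$ we consider
\begin{equation}\label{eq:qT}
(T^\ga f)(x)=aq(bqx-1)\bigl(f(qx)-f(x)\bigr)+(x-1)\bigl(f(x/q)-f(x)\bigr)+\ga xf(x),
\end{equation}
where the middle term is zero at $x=1$. Put
\[
A=c\sqrt{aq},\qquad B=\frac bc\sqrt{\frac qa},\qquad H=\frac{1+aq-T^\ga}{\sqrt{aq}} .
\]
Then $A+B$ is real and $AB=bq<1$. So if $A$ and $B$ are not real, then $|A|=|B|<1$.

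As in \cite[\S4.1]{IsmaK}, we first use the orthonormal basis of functions supported at one point. In this basis $H$ is tridiagonal, with diagonal entries $(A+B)q^k$ and off-diagonal entries $\sqrt{(1-q^{k+1})(1-bq^{k+1})}>0$. So $H$ is bounded and self-adjoint, and the first basis vector is cyclic. The entries tend to $0$ and $1$ respectively. Compact perturbations preserve the essential spectrum, so it equals $[-2,2]$, and the rest of the spectrum consists of eigenvalues.

For $0<|\ze|<1$ define $e_\ze\in L^2(\nu)$ by $e_\ze(q^k)=(\ze/\sqrt{aq})^k$. Substitution in \eqref{eq:qT} gives
\begin{equation}\label{eq:qmain}
He_\ze=(\ze+\ze^{-1})\,e_\ze-\ze^{-1}(1-A\ze)(1-B\ze)\,e_{q\ze}.
\end{equation}
The family $(e_{q^n\ze})_{n\geq1}$ is total, because $\langle e_\ze,f\rangle$ is a power series in $\ze$, and its zeros cannot accumulate at $0$ unless $f=0$. So Lemma \ref{lem:alt} applies to $f_n=e_{q^n\ze}$.

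Every real $\la$ with $|\la|>2$ equals $\ze+\ze^{-1}$ for a unique $\ze\in(-1,1)\setminus\{0\}$, and $\la$ is not an eigenvalue if $H-\la$ has dense range. By the lemma, $\la$ is therefore an eigenvalue if and only if $\ze^{-1}=Aq^k$ or $\ze^{-1}=Bq^l$ for some $k,l\in\N$. Returning to $T^\ga$, we obtain \cite[Thm.~4.1]{IsmaK}, and the positivity assumption made there is not needed.

\begin{thm}\label{thm:q}
The operator \eqref{eq:qT} is bounded and self-adjoint on $L^2(\nu)$. Its spectrum is simple and equals
\[
\begin{split}
[(1-\sqrt{aq})^2,(1+\sqrt{aq})^2]
&\cup\{(1-q^{-k}/c)(1-acq^{k+1}) \,:\, k\in\N,\ |Aq^k|>1\}\\
&\cup\{(1-bq^{l+1}/c)(1-acq^{-l}/b) \,:\, l\in\N,\ |Bq^l|>1\}.
\end{split}
\]
\end{thm}

\section{Concluding remarks}

The constant vector $\psi$ of Section \ref{ssec:periodic} has a simple counterpart in the $q$-case. Iterating \eqref{eq:qmain} gives
\[
\prod_{n=0}^\infty(1-q^n\ze H+q^{2n}\ze^2)\,e_\ze=(A\ze;q)_\infty(B\ze;q)_\infty\,e_0,
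\]
where $e_0$ is the indicator function of the point $1$. This is an operator form of the generating function of the Al-Salam--Chihara polynomials. In the Jacobi case Liouville's theorem takes the place of the limit $e_{q^n\ze}\to e_0$.

The method determines the spectrum without constructing the generalised eigenfunctions, for which we refer to \cite{Koor-JF}. The unbounded $q$-difference operator of \cite[\S4.2]{IsmaK} is not considered here.

\end{document}
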